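\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cob}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}

\title{A short proof of the vector field description of the homotopy groups of the cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"okstedt and Svane identified the homotopy groups of the embedded cobordism category with cobordism groups of manifolds carrying independent vector fields. The two geometric assertions in their theorem are that such cobordisms can be reversed, and that every class has a representative whose last vector field is the normal. We derive both from one construction with hypersurfaces in a cylinder, which needs only the Poincar\'e--Hopf theory of a single vector field. Their presentation of the fundamental group follows from the same index count.
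\end{abstract}

\section{Introduction}
Let $\Cob_d$ be the embedded cobordism category of \cite{GMTW}. It has closed $(d-1)$-dimensional submanifolds of $\R^\infty$ as objects and embedded $d$-dimensional cobordisms as morphisms. We treat the oriented and the unoriented version together. Galatius, Madsen, Tillmann, and Weiss expressed the homotopy groups of $B\Cob_d$ as those of a Thom spectrum, and B\"okstedt and Svane \cite{BS} turned this into a description by manifolds with vector fields. Our aim is a short proof of their theorem.

An \emph{$r$-frame} in a vector bundle is a tuple $v=(v_1,\dots,v_r)$ of pointwise linearly independent sections. An $r$-frame \emph{along} a manifold $M$ is an $r$-frame in $TM\oplus\R$. We write $\eps$ for the section $(0,1)$ of this bundle, and call $v$ \emph{straight} if $v_r=\eps$ and $v_1,\dots,v_{r-1}$ lie in $TM$. Suppose that $r$-frames are given along the closed $(d-1)$-manifolds $M_0$ and $M_1$. A \emph{vector field cobordism} from $M_0$ to $M_1$ is a cobordism $W$ together with an $r$-frame in $TW$ that restricts to the given ones. Here $\eps$ is identified with the inward normal at $M_0$ and with the outward normal at $M_1$. In Sections \ref{cat}--\ref{rev} we prove:

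\begin{thm}\label{main}
Let $d\geq1$ and $0\leq r\leq d$. The following hold with or without orientations.
\begin{itemize}
\item[(a)] The classes of the equivalence relation generated by vector field cobordism form a group under disjoint union, and this group is isomorphic to $\pi_r(B\Cob_{d-r})$.
\item[(b)] If $d\neq2$ or $r=0$, vector field cobordism is itself an equivalence relation.
\item[(c)] Let $r\geq1$. If $d\geq4$, $d=2$, or $(d,r)=(3,1)$, then every class contains a manifold with a straight frame.
\end{itemize}
\end{thm}

This contains the whole of \cite[Theorem 1.1]{BS}, where (b) is obtained for $d$ odd or $r<\frac d2$, and (c) for $d$ even or $r<\frac d2$. Part (a) follows formally from \cite{GMTW}, and we deduce it as in \cite{BS}. The work lies in (b) and (c). In \cite{BS}, part (b) rests on obstruction theory in Stiefel manifolds and on James's intrinsic join. Part (c) is then reached by passing to the fundamental group of another cobordism category, shortening zigzags of morphisms, and constructing inverses. Kuroda \cite{Kuroda} has recently proved versions of (a) and (b) for arbitrary tangential structures, and the range in (b) is found there as Proposition 1.2. The method of that paper is to destabilize bundle isomorphisms over skeleta, concentrate the last obstruction on spheres, and compute with the kernel of $\pi_{d-1}SO(d)\to\pi_{d-1}SO(d+1)$.

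We obtain both (b) and (c) from a single statement, Theorem \ref{straight}. The idea is to modify a manifold $N$ as a hypersurface in $N\times\R$, where the frame is already defined. There is then no frame to extend over the handles, and the only thing to keep track of is one integer attached to the last vector field. No homotopy groups of Stiefel manifolds or orthogonal groups appear, and the parity of $d$ plays no role.

The ingredients have a history. Correcting an Euler characteristic by connected sums with products of spheres goes back to Reinhart \cite{Reinhart}, and such sums are also used in \cite{BS}. Our Lemma \ref{index} is a form of Morse's index formula \cite{Morse}. Eliashberg, Galatius, and Mishachev \cite[Section 2]{EGM} control the homotopy class of a section of $TM\oplus\R$ by the Euler characteristic of a local modification, much as we do. The extra dimension in Section \ref{rev} is the usual device for reversing cobordisms with stable structures, compare \cite[Section 5]{GRW}.

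In the last section we combine the index formula with a surgery computation from \cite{KKNO} to recover \cite[Theorem 1.2]{BS} as well. A closed $d$-manifold $W$ is a morphism from $\emptyset$ to itself, so it defines a class $[W]\in\pi_1(B\Cob_d)$.

\begin{thm}\label{pi1}
As an abelian group, $\pi_1(B\Cob_d)$ is presented by the generators $[W]$, one for each diffeomorphism class, with the convention $[\emptyset]=0$, and the relations
\begin{equation}\label{chimera}
[W_1\cup_M W_3]+[W_2\cup_M W_4]=[W_1\cup_M W_4]+[W_2\cup_M W_3]
\end{equation}
for cobordisms $W_1,W_2\colon\emptyset\to M$ and $W_3,W_4\colon M\to\emptyset$. The isomorphism of Theorem~\ref{main} matches $[W]$ with the class of $(W,\eps)$.
\end{thm}

\section{The cobordism category with vector fields}\label{cat}
In this section we recall the theorem of \cite{GMTW} and deduce part (a).

Let $U_d\to BO(d)$ be the universal bundle and $\theta\colon X\to BO(d)$ a fibration. In the category $\Cob_d^\theta$, each object $M$ carries a bundle map $TM\oplus\R\to\theta^*U_d$, and each morphism $W$ carries a compatible bundle map $TW\to\theta^*U_d$. Let $MT\theta$ be the Thom spectrum of the virtual bundle $-\theta^*U_d$ of rank $-d$.

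\begin{thm}[{\cite[Main Theorem and Section 5]{GMTW}}]\label{gmtw}
The Pontryagin--Thom construction gives a weak equivalence $B\Cob_d^\theta\simeq\Omega^{\infty-1}MT\theta$. In particular, $\pi_k(B\Cob_d^\theta)\cong\pi_{k-1}(MT\theta)$ for $k\geq0$.
\end{thm}

By construction, the component of an object goes to its Pontryagin--Thom class in $\pi_{-1}(MT\theta)$, and the loop defined by a closed $d$-manifold goes to its Pontryagin--Thom class in $\pi_0(MT\theta)$.

Let $B(d)$ be $BO(d)$ in the unoriented case, and its double cover of oriented planes in the oriented case, so that $B(0)$ then has two points. The choice $X=B(d)$ gives $\Cob_d$, and we denote the spectrum by $MT(d)$.

Frames need only be continuous, since they can be smoothed. We shall often use that a homotopy of frames along $M$ is a frame in $T(M\times[0,1])$. Thus homotopic frames are vector field cobordant.

\begin{proof}[Proof of Theorem \ref{main} (a)]
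Take $X$ to be the space of $r$-frames in the fibers of the universal bundle over $B(d)$. Up to homotopy, a $\theta$-structure is then an $r$-frame, together with an orientation in the oriented case. The space of $r$-frames in $\R^d$ is homotopy equivalent to $O(d)/O(d-r)$. Hence the map $B(d-r)\to X$ that sends a plane $P$ to $P\oplus\R^r$, with the standard frame in $\R^r$, is a homotopy equivalence. It pulls $\theta^*U_d$ back to $U_{d-r}\oplus\R^r$, so $MT\theta\simeq\Sigma^{-r}MT(d-r)$. Theorem~\ref{gmtw} now gives
\begin{equation}\label{iso}
\pi_r(B\Cob_{d-r})\cong\pi_{r-1}(MT(d-r))\cong\pi_{-1}(MT\theta)\cong\pi_0(B\Cob_d^\theta).
\end{equation}

The set on the right is the set of path components of the object space, divided by the equivalence relation generated by the morphisms. Two objects lie in the same path component exactly when they are diffeomorphic with homotopic structures, and then a cylinder joins them. Moreover, every closed manifold can be embedded, and every cobordism can be embedded relative to its boundary. So $\pi_0(B\Cob_d^\theta)$ is the set of classes in (a). Finally, the Pontryagin--Thom construction takes disjoint unions to sums.
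\end{proof}

\section{Representing classes by straight frames}\label{str}
In this section $N$ is a compact $n$-manifold, possibly with boundary. A cobordism $Z$ from $N$ to $N'$ is understood to be a product near $\partial N=\partial N'$, so that
\begin{equation*}
\partial Z=N\cup(\partial N\times[0,1])\cup N'.
\end{equation*}
On the side $\partial N\times[0,1]$ we put $\eps=\partial/\partial t$, and in a vector field cobordism we require the frame there to be independent of $t\in[0,1]$. Our goal is:

\begin{thm}\label{straight}
Let $n\geq3$ and $r\geq1$, and let $v$ be an $r$-frame along $N$ that is straight on $\partial N$. Then there is a vector field cobordism from $(N,v)$ to some $(N',v')$ with $v'$ straight. If $N$ is oriented, so is the cobordism.
\end{thm}

We use three classical facts, see \cite[Chapters 5 and 6]{Hirsch}. None of them requires orientability. Let $Z$ be a compact manifold with a nowhere zero section of $TZ$ given on $\partial Z$.
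\begin{itemize}
\item[(H1)] The section extends over $Z$ with finitely many zeros, and the sum of their indices does not depend on the extension.
\item[(H2)] If $Z$ is connected and this sum vanishes, there is an extension without zeros. (Enclose the zeros in a disk and apply Hopf's degree theorem.)
\item[(H3)] If $Z$ is a cobordism from $N$ to $N'$ and the section is $\eps$ on all of $\partial Z$, the sum is $\chi(Z,N)=\chi(Z)-\chi(N)$. (Extend by the gradient of a Morse function.)
\end{itemize}

\begin{defi}
Let $u$ and $u'$ be nowhere zero sections of $TN\oplus\R$ and $TN'\oplus\R$, both equal to $\eps$ on the boundary. For a cobordism $Z$ from $N$ to $N'$, let $\Ind(Z;u,u')$ be the index sum for the boundary values $u$ on $N$, $u'$ on $N'$, and $\eps$ on the side. Put
\begin{equation*}
i(N,u)=\Ind(N\times[0,1];\eps,u).
\end{equation*}
\end{defi}

Clearly $i(N,\eps)=0$. Conversely, if $N$ is connected and $i(N,u)=0$, then (H2) says that $u$ is homotopic to $\eps$ through nowhere zero sections, relative to $\partial N$.

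\begin{lem}\label{index}
$\Ind(Z;u,u')=\chi(Z,N)+i(N',u')-i(N,u)$.
\end{lem}

\begin{proof}
We compute $\Ind(Z;\eps,u')$ with two extensions. One that passes from $\eps$ to $u$ in a collar of $N$ gives $i(N,u)+\Ind(Z;u,u')$. One that passes from $\eps$ to $u'$ in a collar of $N'$ gives $\chi(Z,N)+i(N',u')$, by (H3). The two results agree by (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
We may assume that $N$ is connected. Put $m=i(N,v_r)$, and let $k=2$ if $m\geq0$ and $k=1$ if $m<0$. Extend $v$ by translation to an $r$-frame in $T(N\times\R)$.

The manifold $S^k\times D^{n+1-k}$ embeds in $\R^{n+1}$. Place $|m|$ copies of it in disjoint small balls in $(N\setminus\partial N)\times(1,\infty)$, and join each of them to $N\times[0,1]$ by a thin solid tube. The resulting boundary connected sum $Z\subseteq N\times\R$ is a cobordism from $N\times\{0\}$ to
\begin{equation*}
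N'\cong N\mathbin{\#}|m|\,(S^k\times S^{n-k}),\qquad\text{and}\qquad\chi(Z,N)=(-1)^k|m|=m.
\end{equation*}
Since $Z$ has codimension zero, it inherits the frame $v$ and any orientation from $N\times\R$. In particular, $v_r$ has no zeros on $Z$, so Lemma \ref{index} gives
\begin{equation*}
i(N',v_r)=i(N,v_r)-\chi(Z,N)=0.
\end{equation*}
Because $0<k<n$, the manifold $N'$ is connected. Hence $v_r$ is homotopic to $\eps$ along $N'$, relative to $\partial N'$.

Taking the last vector is a fiber bundle projection from the $r$-frames in the fibers of $TN'\oplus\R$ to the nonzero vectors. The homotopy therefore lifts, relative to $\partial N'$, to a homotopy from $v$ to a frame with last vector $\eps$. Shrinking the $\eps$-components of the other vectors to zero makes this frame straight. Composing $Z$ with the cylinders of these homotopies completes the proof.
\end{proof}

Theorem \ref{main} (c) also includes three cases with $n<3$. In these we cut holes in the cylinder instead of adding handles.

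\begin{lem}\label{low}
Let $v$ be an $r$-frame along a closed $n$-manifold $M$, where $(n,r)$ is $(2,1)$, $(1,1)$, or $(1,2)$. Then the class of $(M,v)$ contains a manifold with a straight frame.
\end{lem}

\begin{proof}
We may assume that $M$ is connected. Put $m=i(M,v_r)$. Let $Z$ be obtained from $M\times[0,1]$ by removing the interior of a compact submanifold $K$ of codimension zero, whose components are standardly embedded in disjoint interior balls. Then $\partial Z$ consists of $M$ and $M'=M\sqcup\partial K$, and $Z$ is orientable if $M$ is. With the choices of $K$ below, $Z$ is connected.

If $n=2$, let $K$ consist of $m$ balls if $m\geq0$, and of $|m|$ handlebodies of genus two if $m<0$. Then $\chi(Z,M)=\chi(\partial K)-\chi(K)=m$, so $\Ind(Z;v_r,\eps)=0$ by Lemma \ref{index}.

If $n=1$, let $K$ consist of $|m|$ disks, so that $\chi(Z,M)=\chi(Z,M')=-|m|$. For $m\leq0$, regard $Z$ as a cobordism from $M$ to $M'$. Then $\Ind(Z;v_r,\eps)=-|m|-m=0$. For $m>0$, regard it as a cobordism from $M'$ to $M$. Then $\Ind(Z;\eps,v_r)=-|m|+m=0$.

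In every case, (H2) extends $v_r$ to a nowhere zero vector field on $Z$ that equals $\eps$ on $M'$. This settles $r=1$. If $(n,r)=(1,2)$, then $Z$ is an orientable surface. Let $J$ be the rotation of $TZ$ by a right angle, in the direction for which $Jv_2$ and $v_1$ lie on the same side of the line $\R v_2$ along the circle $M$. Then $v$ is linearly homotopic to $(Jv_2,v_2)$, which is defined on all of $Z$ and is straight along $M'$.
\end{proof}

\section{Reversing a cobordism}\label{rev}
We now apply Theorem \ref{straight} one dimension higher, to a cobordism itself, and then finish the proof of the main theorem.

\begin{thm}\label{reverse}
Let $d\neq2$ or $r=0$. If there is a $d$-dimensional vector field cobordism $(W,w)$ from $M_0$ to $M_1$, then there is one from $M_1$ to $M_0$.
\end{thm}

\begin{proof}
Let $\sigma$ be the automorphism of $TW_{\mid\partial W}$ that fixes $T\partial W$ and reverses the normal. Exchanging the roles of the two ends of $W$ changes the identifications $TW_{\mid M_j}\cong TM_j\oplus\R$ by $\sigma$. So it suffices to find a compact manifold $W'$ that agrees with $W$ near the boundary, and an $r$-frame $w'$ in $TW'$ with $w'=\sigma w$ on $\partial W'=\partial W$. In the oriented case we need $W'$ to be oriented like $W$ near the boundary, and we then reverse its orientation.

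If $r=0$, take $W'=W$. If $d=1$, then $\sigma=-1$ and we take $(W',w')=(W,-w)$.

Now let $d\geq3$. Choose a collar $\partial W\times[0,1]$, with $\partial W$ at $s=0$, and let $\nu=\partial/\partial s$. Let $R$ be the automorphism of $TW\oplus\R$ that is the identity outside the collar, and at a point $(x,s)$ of the collar fixes $T_x\partial W$ and rotates the plane spanned by $\nu$ and $\eps$ through the angle $\pi(1-s)$. On $\partial W$ we have $R=\sigma\oplus(-1)$. Hence
\begin{equation*}
v=(Rw_1,\dots,Rw_r,-R\eps)
\end{equation*}
is an $(r+1)$-frame along $W$ that equals $(\sigma w,\eps)$ on $\partial W$. Theorem \ref{straight}, applied to $N=W$, provides a manifold $W'$ and a straight frame $(w',\eps)$ along it with the same boundary values. This is what we needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b) and (c)]
Cylinders make vector field cobordism reflexive, gluing makes it transitive, and Theorem \ref{reverse} makes it symmetric. This proves (b). For $d\geq4$, part (c) is Theorem \ref{straight} applied to closed manifolds of dimension $n=d-1$. The remaining cases are Lemma \ref{low}.
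\end{proof}

\begin{rem}
The exception in (b) is necessary, by an example from \cite[Section 4]{BS}. A surface of genus two with a disk removed is parallelizable. A reverse of it would produce a closed surface with a nowhere zero vector field and a component of negative Euler characteristic.
\end{rem}

\section{Generators and relations for $\pi_1(B\Cob_d)$}
In this section we use Theorem \ref{main} with $r=1$ and with $d+1$ in place of $d$. It identifies $\pi_1(B\Cob_d)$ with the group of classes of pairs $(W,u)$, where $W$ is a closed $d$-manifold and $u$ is a nowhere zero section of $TW\oplus\R$. Under \eqref{iso}, both $[W]$ and $(W,\eps)$ correspond to the Pontryagin--Thom class of $W$ in $\pi_0(MT(d))$. This gives the last claim of Theorem~\ref{pi1}.

Let $A$ be the abelian group with the presentation in Theorem \ref{pi1}, and write $\gen{W}$ for its generators. Taking $M=W_2=W_4=\emptyset$ in \eqref{chimera} shows that $\gen{W}$ is additive under disjoint union. The next computation is essentially due to Karras, Kreck, Neumann, and Ossa \cite[Chapter 4]{KKNO}.

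\begin{lem}\label{surgery}
If $Z$ is a cobordism from $W$ to $W'$, then $\gen{W'}-\gen{W}=\chi(Z,W)\gen{S^d}$ in $A$.
\end{lem}

\begin{proof}
Attaching a $k$-handle replaces a copy of $S^{k-1}\times D^{d+1-k}$ by $D^k\times S^{d-k}$. By \eqref{chimera}, the resulting change in $A$ does not depend on the rest of the manifold. In the oriented case, a reflection of one coordinate lets us assume that the handle has the standard orientation. So the change is an element $c_k\in A$ that depends only on $k$. We have $c_0=\gen{S^d}$, and a cancelling pair of handles shows that $c_k+c_{k+1}=0$ for $0\leq k\leq d$. Thus $c_k=(-1)^k\gen{S^d}$. Now sum over a handle decomposition of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi1}]
As in \cite{BS}, let $\gamma_j$ be the path in $B\Cob_d$ defined by $W_j$. Then
\begin{equation*}
\gamma_1\gamma_3\simeq(\gamma_1\gamma_4)(\gamma_2\gamma_4)^{-1}(\gamma_2\gamma_3),
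\end{equation*}
so \eqref{chimera} holds in the abelian group $\pi_1(B\Cob_d)$. Hence $\gen{W}\mapsto[W]$ defines a homomorphism $\psi\colon A\to\pi_1(B\Cob_d)$. For $d\geq1$ it is surjective by Theorem \ref{main} (c). For $d=0$ it is surjective because a point with section $-\eps$ and a point with section $\eps$, suitably oriented, together bound an interval with a nowhere zero vector field.

In the other direction, put
\begin{equation*}
\varphi(W,u)=\gen{W}+i(W,u)\gen{S^d}\in A.
\end{equation*}
Across a vector field cobordism $Z$, the first term increases by $\chi(Z,W)\gen{S^d}$ by Lemma~\ref{surgery}, and the second decreases by the same amount by Lemma \ref{index}. Since $\varphi$ is also additive, it defines a homomorphism $\pi_1(B\Cob_d)\to A$. Finally, $\varphi\psi\gen{W}=\varphi(W,\eps)=\gen{W}$, so $\psi$ is injective.
\end{proof}

\end{document}
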